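\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\cl}{cl}
\newcommand{\F}{\mathbb F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\numberwithin{equation}{section}

\title{Equations and Disequalities over $\omega$-categorical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky and Quinn-Gregson determined the complexity of solving equations and disequalities over $\omega$-categorical abelian groups. We treat non-abelian groups. The problem is NP-hard for every $\omega$-categorical group that is not locally nilpotent. The abelian dichotomy extends, with the same algebraic criterion, to all $\omega$-categorical groups that are NTP$_2$ or have a finite derived subgroup. Our main theorem concerns finitely bounded groups of odd prime exponent $p$ and class less than $p$. Here the problem is in P if the finite subgroups are closed under products and quotients, coNP-complete if they are closed under products only, and NP-hard otherwise. Unless NP equals coNP, minor-preserving maps to the projections do not account for the second case. Under the same assumption we determine all varieties of groups whose $\omega$-categorical members satisfy a P versus NP-hard dichotomy.
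\end{abstract}

\maketitle

\section{Introduction}
Over a finite abelian group, a system of equations is a problem of linear algebra. Over any other finite group, solving systems of equations with constants is NP-complete~\cite{GR}. For an infinite group $G$ it is natural to drop the constants and to admit disequalities instead. The input is then a system
\begin{equation}\label{eq:instance}
u_1=1,\ \dots,\ u_s=1,\qquad v_1\neq 1,\ \dots,\ v_t\neq 1
\end{equation}
of group words, and we ask for a solution in $G$. This is the constraint satisfaction problem $\Csp(G,\neq)$.

Bodirsky and Quinn-Gregson~\cite{BQG} studied this problem for $\omega$-categorical algebras. For abelian groups and for semilattices they proved a dichotomy. The problem is NP-hard if the polymorphism clone has a uniformly continuous minor-preserving map to the projections, and it is in P otherwise. For non-abelian groups they obtained a structural consequence of the pseudo-Siggers identity, and they showed that the problem can be undecidable. In this article we give complexity classifications for large classes of non-abelian groups, and we find where their criterion ceases to apply.

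\subsection{Applications}
A system \eqref{eq:instance} with $t=1$ is unsatisfiable exactly if the \emph{quasi-identity} $u_1=\dots=u_s=1\Rightarrow v_1=1$ holds in $G$. Our results therefore concern quasi-identity checking as well. For a finite algebra with a Mal'cev term, that problem is in P if the algebra is abelian and coNP-complete otherwise~\cite{AG}.

Theorem~\ref{thm:quasi} below, which does not assume $\omega$-categoricity, gives a dichotomy for finitely based quasivarieties of groups of prime exponent $p$ and class less than $p$. Quasi-identity checking is in P for the varieties among them, and NP-complete for all the others. Hardness thus lies on the opposite side from the case of a finite group. There is no conflict, since a finite non-abelian nilpotent group has no finite basis of quasi-identities~\cite{Ol}.

\subsection{Results}
Hardness always refers to polynomial-time many-one reductions. We first reduce the classification to locally nilpotent groups.

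\begin{theorem}\label{thm:A}
If an $\omega$-categorical group $G$ is not locally nilpotent, then $\Csp(G,\neq)$ is NP-hard.
\end{theorem}

Wilson~\cite{Wilson} conjectured that locally nilpotent $\omega$-categorical groups are nilpotent; see~\cite{dE} for recent progress. We do not use this conjecture.

The dichotomy of~\cite{BQG} extends to the model-theoretically tame groups. Recall that stable, simple and NIP theories are NTP$_2$.

\begin{theorem}\label{thm:B}
Let $G$ be an $\omega$-categorical group which is NTP$_2$ or has a finite derived subgroup. If $\Pol(G,\neq)$ has a uniformly continuous minor-preserving map to the projections, then $\Csp(G,\neq)$ is NP-hard. Otherwise it is in P.
\end{theorem}

Beyond the tame case, the undecidable examples of~\cite{BQG} suggest a finiteness assumption. Let $\Age(G)$ be the class of finite groups that embed into $G$. We call $G$ \emph{finitely bounded} if there is a $k$ such that a finite group belongs to $\Age(G)$ whenever all its $k$-generated subgroups do. This is the analogue for groups of the finiteness assumption in the Bodirsky--Pinsker conjecture~\cite{BPP}. The following is our main result.

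\begin{theorem}\label{thm:C}
Let $G$ be a finitely bounded $\omega$-categorical group of odd prime exponent $p$ and nilpotency class less than $p$.
\begin{enumerate}
\item If $\Age(G)$ is closed under finite direct products and under quotients, then $\Csp(G,\neq)$ is in P.
\item If it is closed under finite direct products but not under quotients, then $\Csp(G,\neq)$ is coNP-complete.
\item If it is not closed under finite direct products, then $\Csp(G,\neq)$ is NP-hard.
\end{enumerate}
\end{theorem}

In particular, each of these problems is in P or NP-hard under Turing reductions. Case~(1) contains the generic nilpotent groups of~\cite{Bau,dEMRS}, and case~(3) contains the non-trivial finite groups. In Section~\ref{sect:var} we construct groups in case~(2). Unless NP${}={}$coNP, their problems are not in P although their polymorphism clones have no uniformly continuous minor-preserving map to the projections. It is known that identities do not characterise tractability for arbitrary $\omega$-categorical structures~\cite{GJKMP}; our examples show this for finitely bounded groups of class two. They also lead to a complete answer at the level of varieties.

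\begin{theorem}\label{thm:D}
Assume that NP${}\neq{}$coNP, and let $\cV$ be a variety of groups. Then the following are equivalent.
\begin{enumerate}
\item For every $\omega$-categorical $G\in\cV$, the problem $\Csp(G,\neq)$ is in P or NP-hard.
\item Every nilpotent group in $\cV$ is abelian.
\end{enumerate}
\end{theorem}

These theorems do not classify all $\omega$-categorical groups. The locally nilpotent groups outside Theorems~\ref{thm:B} and~\ref{thm:C} remain unclassified.

\subsection{Outline}
Section~\ref{sect:ua} collects the results that we use from the universal-algebraic approach. Sections~\ref{sect:nonnil}, \ref{sect:tame} and~\ref{sect:prime} prove Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}, and can be read independently of each other. Section~\ref{sect:var} contains the coNP-complete examples and the proof of Theorem~\ref{thm:D}. Open problems are listed in Section~\ref{sect:future}.

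\section{The Universal-Algebraic Approach}\label{sect:ua}
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and $[x,{}_n\,y]$ for the left-normed commutator with $n$ copies of $y$. All $\omega$-categorical groups are taken to be countable, and finite groups are included. Such a group is \emph{uniformly locally finite}: the order of an $n$-generated subgroup is bounded in terms of $n$.

For a class $\cQ$ of groups, $\Csp(\cQ)$ asks whether \eqref{eq:instance} has a solution in some member of $\cQ$. By local finiteness, $\Csp(G,\neq)$ equals $\Csp(\Age(G))$. Auxiliary variables allow us to name subwords, so nested terms cause only a linear increase in size.

A \emph{polymorphism} of $(G,\neq)$ is a homomorphism $f\colon G^n\to G$ such that $f(\bar x)\neq f(\bar y)$ whenever $\bar x$ and $\bar y$ differ in every coordinate. The polymorphisms form the clone $\Pol(G,\neq)$. A polymorphism $s\colon G^6\to G$ is \emph{pseudo-Siggers} if there are embeddings $e_1,e_2\colon G\to G$ with
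\[
e_1(s(x,y,x,z,y,z))=e_2(s(y,x,z,x,z,y))\qquad\text{for all }x,y,z\in G.
\]
Uniformly continuous minor-preserving maps enter only through the next theorem. We refer to~\cite{BOP} for their definition, and to~\cite[Sections~1--3]{BQG} for the version of the theorem for algebras.

\begin{theorem}[\cite{Bod,BOP,BP}]\label{thm:ua}
For every $\omega$-categorical group $G$ there is a model-complete $\omega$-categorical group $G^*$ with the same age, and the following hold.
\begin{enumerate}
\item For all $a_1,\dots,a_n\in G^*$, the problem $\Csp(G^*,\neq,a_1,\dots,a_n)$, in which these elements may occur as constants, reduces in polynomial time to $\Csp(G,\neq)$.
\item If $(G^*,\neq)$ has no pseudo-Siggers polymorphism, then $\Pol(G,\neq)$ has a uniformly continuous minor-preserving map to the projections.
\item If $\Pol(G,\neq)$ has such a map, then $\Csp(G,\neq)$ is NP-hard.
\end{enumerate}
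\end{theorem}

\begin{theorem}[{\cite[Section~5]{BQG}}]\label{thm:bqg}
Let $G$ be an $\omega$-categorical group.
\begin{enumerate}
\item If $(G,\neq)$ has a pseudo-Siggers polymorphism, then $G\times G$ embeds into $G$, or $G\times G/\langle z\rangle$ embeds into $G$ for some central involution $z$.
\item If $G$ is abelian, then $\Csp(G,\neq)$ is in P when $(G^*,\neq)$ has a pseudo-Siggers polymorphism, and NP-complete otherwise.
\end{enumerate}
\end{theorem}

\section{Groups That Are Not Locally Nilpotent}\label{sect:nonnil}
We rely on the structure theory of Wilson and Apps.

\begin{theorem}[\cite{Wilson,Apps}]\label{thm:apps}
Every $\omega$-categorical group has a finite series of characteristic subgroups in which each factor is a $p$-group for some prime $p$, or a Boolean power of a finite non-abelian simple group $S$.
\end{theorem}

Here a Boolean power is a finite power of $S$, the group of continuous maps from the Cantor set to $S$, or the subgroup of those maps that are trivial at a fixed point. All we need is that such a group maps onto $S$, and that the $p$-group factors are locally nilpotent.

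The first lemma adapts the commutator argument of Maurer and Rhodes~\cite{MR}.

\begin{lemma}\label{lem:simple}
Let $G$ be a model-complete $\omega$-categorical group with a normal subgroup $P$ that maps onto a finite non-abelian simple group $S$. Then $\Csp(G,\neq)$ is NP-hard.
\end{lemma}
\begin{proof}
Let $\pi\colon P\to S$ be onto, and let $H\le P$ be finite with $\pi(H)=S$. Choose $c_1,c_2,c_3\in H$ that are conjugate in $H$ and have distinct images. Put $Y=\{(c_i,c_j): i\neq j\}$.

Fix $(a,b)\in S^2\setminus\pi(Y)$. Call a word $T(x,y)$ with constants from $H$ \emph{active} if it has a non-trivial value in $S$ at $(a,b)$. For each $(c_i,c_j)\in Y$, one of the words $xc_i^{-1}$ and $yc_j^{-1}$ is active, and both vanish at $(c_i,c_j)$. If $T$ and $U$ are active, then so is $[T,U^h]$ for some $h\in H$, since $S$ is simple and non-abelian. This commutator vanishes wherever $T$ or $U$ does. We thus obtain an active word $T_{a,b}$ that vanishes on all of $Y$.

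Given a graph without isolated vertices, introduce for each vertex $v$ the equation $x_v=c_1^{g_v}$ in new variables $x_v,g_v$. For each edge $uv$ add all the equations $T_{a,b}(x_u,x_v)=1$. A proper 3-colouring gives a solution in $H$. Conversely, in any solution the $x_v$ lie in $P$, and $(\pi x_u,\pi x_v)\in\pi(Y)$ for each edge. So the graph is 3-colourable. Now apply Theorem~\ref{thm:ua}(1).
\end{proof}

Iterated commutators are a familiar source of hardness for finite non-nilpotent groups~\cite{HS}. In an infinite group we also have to force the conjugating elements to commute.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Replacing $G$ by $G^*$, we may assume that $G$ is model-complete. By Lemma~\ref{lem:simple} we may also assume that all factors of the series in Theorem~\ref{thm:apps} are locally nilpotent.

Some finite subgroup of $G$ is not nilpotent. Finite Engel groups are nilpotent by Zorn's theorem, so this subgroup contains $x$ and $t$ with $[x,{}_m\,t]\neq1$ for all $m$. The sequence of these commutators is eventually periodic. Hence there are $u\neq1$ and $n\ge1$ with $[u,{}_n\,t]=u$. Write $E(y,y')=[y,{}_n\,y']$, and note that $E(y,1)=E(1,y')=1$.

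Let $\phi$ be a 3-CNF formula. We use the constant $u$, a variable $t_\lambda$ for each literal $\lambda$, and the equations
\begin{align*}
[t_\lambda,t_{\lambda'}]&=1 &&\text{for all literals }\lambda,\lambda',\\
E(u,t_y)\,E(u,t_{\neg y})&=u &&\text{for each variable $y$ of }\phi,\\
E(E(E(u,t_{\neg\lambda_1}),t_{\neg\lambda_2}),t_{\neg\lambda_3})&=1 &&\text{for each clause }\lambda_1\vee\lambda_2\vee\lambda_3.
\end{align*}
If $\phi$ is satisfiable, we get a solution by setting $t_\lambda=t$ for true literals and $t_\lambda=1$ for false ones.

Conversely, take a solution, and let $A$ be the abelian group generated by the $t_\lambda$. Let $P/M$ be the factor of the series with $u\in P\setminus M$. The $A$-conjugates of $uM$ generate a non-trivial finite nilpotent group $N$. Hence $N/[N,N]$ is a non-zero cyclic $\mathbb Z[A]$-module, generated by the image of $u$. Its annihilator lies in a maximal ideal of the commutative ring $\mathbb Z[A]$. Let $\varepsilon_\lambda$ be the image of $(t_\lambda-1)^n$ in the residue field.

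The equations give $\varepsilon_y+\varepsilon_{\neg y}=1$ for each variable, and $\varepsilon_{\neg\lambda_1}\varepsilon_{\neg\lambda_2}\varepsilon_{\neg\lambda_3}=0$ for each clause. Declare $y$ true if and only if $\varepsilon_y\neq0$. Then a literal $\lambda$ is true whenever $\varepsilon_{\neg\lambda}=0$, so $\phi$ is satisfied. The result follows from Theorem~\ref{thm:ua}(1).
\end{proof}

\section{Tame Groups}\label{sect:tame}
The only new tractable groups in Theorem~\ref{thm:B} have a derived subgroup of order two.

\subsection{The algorithm}
\begin{proposition}\label{prop:alg}
Let $G$ be an $\omega$-categorical group whose derived subgroup $\langle z\rangle$ has order two, and let $A=G/\langle z\rangle$. Suppose that there are an embedding $g\colon G\times A\to G$ and a homomorphism $m\colon G\times G\to G$ with $m(z,1)=m(1,z)=z$. Then $\Csp(G,\neq)$ is in P.
\end{proposition}
\begin{proof}
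The element $z$ is central. Also $g(z,1)=z$, because $g$ is injective and maps commutators to commutators. Consider an instance \eqref{eq:instance} in $n$ variables, and put
\[
S=\{\bar x\in G^n: u_i(\bar x)\in\langle z\rangle\text{ for all }i\},\qquad
J=\{j: v_j(\bar x)\in\langle z\rangle\text{ for all }\bar x\in S\}.
\]
As $A$ is abelian, $S$ is a subgroup of $G^n$. Let $\chi\colon S\to\F_2^s\times\F_2^J$ record the exponents of $z$ in the values of the $u_i$ and of the $v_j$ with $j\in J$.

\medskip\noindent
{\bf Claim 1.} The instance is satisfiable if and only if $(\bar0,\bar1)\in\chi(S)$.

Necessity is clear. Suppose that $\chi(\bar x)=(\bar0,\bar1)$. For $j\notin J$ choose $\bar y\in S$ with $v_j(\bar y)\notin\langle z\rangle$, and replace $\bar x$ by $g(\bar x,\bar y\langle z\rangle)$, computed coordinatewise. This preserves the value of $\chi$ and every disequality that was already satisfied, and it makes $v_j$ non-trivial. Doing so for each $j\notin J$ yields a solution.

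\medskip\noindent
{\bf Claim 2.} The set $\chi(S)$ is a subspace.

Indeed, for $\bar x,\bar y\in S$ we have $m(\bar x,\bar y)\in S$ and $\chi(m(\bar x,\bar y))=\chi(\bar x)+\chi(\bar y)$.

\medskip
It remains to compute $J$ and a spanning set of $\chi(S)$. In a group of class two, every word $w$ satisfies $w(\bar x\bar y)=w(\bar x)w(\bar y)\beta(\bar x,\bar y)$ with $\beta$ central and bimultiplicative. For $\bar x_1,\dots,\bar x_r\in S$ it follows that
\begin{equation}\label{eq:quad}
\chi(\bar x_1\cdots\bar x_r)\in\operatorname{span}\bigl(\{\chi(\bar x_l)\}_l\cup\{\chi(\bar x_l\bar x_{l'})\}_{l<l'}\bigr).
\end{equation}

By uniform local finiteness there is a finite subgroup $E\ni z$ of $G$ into which every subgroup of the form $\langle z,a,b\rangle$ embeds by a map fixing $z$. It does not depend on the instance. Put $S_E=S\cap E^n$.

Let $\bar x\in S$. The images of its entries generate a direct sum of cyclic subgroups of $A$, say with generators $a_1\langle z\rangle,\dots,a_r\langle z\rangle$. So $\bar x=\bar x_1\cdots\bar x_r$, where $\bar x_l$ has its entries in $\langle z,a_l\rangle$. Each $\bar x_l$ lies in $S$, since the sum is direct. Each of the tuples $\bar x_l$ and $\bar x_l\bar x_{l'}$ can be moved into $S_E$ by an embedding that fixes $z$.

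Consequently, $j\in J$ if and only if $v_j$ maps $S_E$ into $\langle z\rangle$. Moreover, by \eqref{eq:quad}, $\chi(S_E)$ spans $\chi(S)$. We find generators of $S_E$ in polynomial time by solving a homogeneous linear system over the fixed finite abelian group $E/\langle z\rangle$. The set $J$ can be read off from these generators. By \eqref{eq:quad} again, the values of $\chi$ on the generators and on their products of length two span $\chi(S)$. Gaussian elimination now decides the condition of Claim~1.
\end{proof}

\begin{example}
Let $G$ be the central product of countably many dihedral groups of order $8$. This extraspecial group is $\omega$-categorical, by Witt's theorem for the quadratic space $G/\langle z\rangle$. It is isomorphic to the central product of two copies of itself, which gives $m$. Choosing one non-central involution from each factor, we obtain a subgroup $B\cong G/\langle z\rangle$ with $z\notin B$. The restriction of $m$ to $G\times B$ is an embedding. Hence $\Csp(G,\neq)$ is in P.
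\end{example}

\subsection{The classification}
\begin{lemma}\label{lem:powers}
Let $G$ be NTP$_2$ or have a finite derived subgroup, and let $H$ be a finite non-abelian group. Then some finite power of $H$ does not embed into $G$.
\end{lemma}
\begin{proof}
For a finite derived subgroup this is clear. Suppose that all finite powers embed, and let $a,b\in H$ not commute. In $H^{n\times n}$, let $a_{ij}$ have the entry $a$ at position $(i,j)$, and let $b_i$ have the entry $b$ throughout row $i$. All other entries are $1$. Consider the formulas $[a_{ij}^{-1}x,b_i]=1$. Two of them with the same $i$ and different $j$ are inconsistent. For every $\eta\colon\{1,\dots,n\}\to\{1,\dots,n\}$, the element $\prod_i a_{i\eta(i)}$ satisfies those with $j=\eta(i)$. By compactness, $G$ has the tree property of the second kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:ua}, it suffices to prove tractability when $(G^*,\neq)$ has a pseudo-Siggers polymorphism $s$. The conclusion of Lemma~\ref{lem:powers} depends only on the age, so we may replace $G$ by $G^*$. By Theorem~\ref{thm:bqg}(2) we may assume that $G$ is not abelian.

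By Theorem~\ref{thm:bqg}(1), $G\times A$ embeds into $G$, where $A=G$ or $A=G/\langle z\rangle$. Iterating, all finite powers of $A$ embed into $G$. Hence $A$ is abelian, by Lemma~\ref{lem:powers}. It follows that $A=G/\langle z\rangle$ and $[G,G]=\langle z\rangle$.

The homomorphism $s$ maps the derived subgroup of $G^6$ into $\langle z\rangle$. So there are $\gamma_i\in\F_2$ with $s(z^{a_1},\dots,z^{a_6})=z^{\sum_i\gamma_ia_i}$. The $\gamma_i$ are not all zero, because $s$ preserves $\neq$. Every embedding of $G$ into itself fixes $z$, so on $\langle z\rangle$ we have $s(x_1,x_2,x_1,x_3,x_2,x_3)=s(x_2,x_1,x_3,x_1,x_3,x_2)$. No projection satisfies this identity. Hence $\gamma_i=\gamma_{i'}=1$ for two distinct indices $i,i'$. Substituting $1$ for the other four arguments of $s$ gives the homomorphism $m$ required in Proposition~\ref{prop:alg}.
\end{proof}

\section{Groups of Prime Exponent}\label{sect:prime}
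Theorem~\ref{thm:C} is a consequence of the following dichotomy.

\begin{theorem}\label{thm:quasi}
Let $p$ be a prime and $c<p$. Let $\cQ$ be a class of finite groups of exponent dividing $p$ and class at most $c$, closed under isomorphisms, subgroups and finite direct products. Suppose that, for some $k\ge1$, a finite group belongs to $\cQ$ whenever all its $k$-generated subgroups do. Then $\Csp(\cQ)$ is in P if $\cQ$ is closed under quotients. Otherwise it is coNP-complete, even for instances with a single disequality.
\end{theorem}

The idea of the hardness proof is to attach a copy of one forbidden presentation to every assignment of a formula $\phi$. We impose only certain linear combinations of the relators of these copies. If $\phi$ has a satisfying assignment, then the corresponding copy is imposed in full and causes a collapse. If not, then the new relations are too long to be seen in any $k$-generated subgroup.

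\subsection{Lie algebras and closures}
The Lazard correspondence~\cite[Chapter~10]{Kh} identifies the groups of exponent dividing $p$ and class at most $c<p$ with the Lie algebras over $\F_p$ of class at most $c$. Each set of operations is given by fixed terms in the other. So substructures, products, quotients and homomorphisms are the same on both sides, and instances translate in linear time. We regard $\cQ$ as a class of Lie algebras.

Let $\cV$ be the variety generated by $\cQ$, and let $F(X)$ be its free algebra on a finite set $X$. This algebra is finite and embeds into a product of members of $\cQ$, so $F(X)\in\cQ$. Since $c<p$, every identity is equivalent to the full linearisations of its multihomogeneous components. Thus $\cV$ is defined by finitely many multilinear identities, which has three consequences.
\begin{itemize}
\item The algebra $F(X)=F(X)_1\oplus\dots\oplus F(X)_c$ is graded by degree. We write $F(X)_{\ge e}$ for the sum of the components of degree at least $e$.
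\item It has dimension $O(|X|^c)$, and its multiplication table can be computed in polynomial time by linear algebra.
\item If $K\in\cV$ and $\Lambda$ is a commutative associative $\F_p$-algebra, then $K\otimes\Lambda\in\cV$.
\end{itemize}

For an ideal $N$ of $F=F(X)$, let $\cl(N)$ be the least ideal containing $N$ whose quotient lies in $\cQ$. It exists since $\cQ$ is closed under subdirect products. For a homomorphism $h$ between free algebras and ideals $R$ and $N$,
\begin{equation}\label{eq:functor}
h(R)\subseteq N\quad\text{implies}\quad h(\cl(R))\subseteq\cl(N),
\end{equation}
because the quotient by $h^{-1}(\cl(N))$ embeds into a member of $\cQ$.

Consider an instance $u_i=0$, $v_j\neq0$ with variables $X$, and let $N$ be the ideal generated by the $u_i$. The instance is satisfiable if and only if no $v_j$ lies in $\cl(N)$.

\begin{lemma}\label{lem:upper}
The problem $\Csp(\cQ)$ is in coNP. If $\cQ$ is closed under quotients, it is in P.
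\end{lemma}
\begin{proof}
In the second case $\cl(N)=N$, which can be computed by linear algebra.

In general, let $I$ be an ideal with $N\subseteq I\subsetneq\cl(N)$. Then $F/I\notin\cQ$, so $F/I$ has a $k$-generated subalgebra $S\notin\cQ$. Some non-zero element of $S$ is killed by every homomorphism from $S$ to a member of $\cQ$. Every such element lies in $\cl(N)/I$. There are only finitely many possibilities for $S$ up to isomorphism, so these elements can be looked up in a fixed table. We may therefore enlarge $I$ inside $\cl(N)$ by guessing $k$ generators of $S$. After at most $\dim F$ steps we reach $\cl(N)$. This gives short certificates of unsatisfiability.
\end{proof}

The next lemma is our way of showing that a large algebra belongs to $\cQ$. Call an element of a Lie algebra \emph{short} if it is a sum of at most $k$ brackets.

\begin{lemma}\label{lem:lift}
Let $B\in\cQ$, and let $Z$ be a central subspace of $B$ without non-zero short elements. Then $B/Z\in\cQ$.
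\end{lemma}
\begin{proof}
Let $S$ be a $k$-generated subalgebra of $B/Z$. Choose elements of $S$ that form a basis modulo $[S,S]$. There are at most $k$ of them, and they generate $S$ by nilpotency. Lift them to $b_1,\dots,b_r\in B$, and let $T$ be the subalgebra that these generate. The surjection $T\to S$ induces an isomorphism $T/[T,T]\to S/[S,S]$. So its kernel $T\cap Z$ lies in $[T,T]=\sum_i[b_i,T]$, all of whose elements are short. Hence $S\cong T\in\cQ$. As $S$ was arbitrary, $B/Z\in\cQ$.
\end{proof}

\subsection{Pseudo-solutions}
Assume that $c\ge2$, fix an integer $M\ge2$, and put
\[
D=c^M,\qquad d=D+M.
\]
Let $\phi$ be a 3-CNF formula in $n$ variables. Write $\cP_e$ for the space of functions $\{0,1\}^n\to\F_p$ of degree at most $e$. The multilinear monomials of degree at most $e$ form a basis of it.

For each clause, let $q\in\cP_3$ be the indicator function of the assignments that violate it. Let $L$ be the space of linear functionals $\ell$ on $\cP_{cd}$ such that $\ell(qh)=0$ for all these $q$ and all $h\in\cP_{cd-3}$. A basis of $L$ can be computed in polynomial time. Evaluation at a satisfying assignment belongs to $L$.

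Guruswami, Ren and Tang~\cite{GRT} use such functionals to show that it is hard to distinguish matrix spaces containing a matrix of rank one from those whose non-zero members all have large rank. We need a statement of this kind for forms of every degree up to $c$.

\begin{lemma}\label{lem:diag}
Suppose that $\phi$ is unsatisfiable, that $2\le e\le c$, and that $\ell\in L$ does not vanish on $\cP_{ed}$. Then there are $f_1,\dots,f_M\in\cP_d$ and non-zero $\gamma_1,\dots,\gamma_M\in\F_p$ such that
\[
\ell\bigl((\lambda_1f_1+\dots+\lambda_Mf_M)^e\bigr)=\gamma_1\lambda_1^e+\dots+\gamma_M\lambda_M^e
\]
as polynomials in the indeterminates $\lambda_1,\dots,\lambda_M$.
\end{lemma}
\begin{proof}
Let $\mu$ be a multilinear monomial of least degree $\delta$ with $\ell(\mu)\neq0$. Then $\delta\le ed$.

\medskip\noindent
{\bf Case 1:} $\delta>D$. Let $Y$ be the set of variables of $\mu$. Since $\delta\ge e^M$, we can choose a surjection $\sigma\colon Y\to\{1,\dots,e\}^M$ as follows. Map $e^M$ of the variables bijectively, and distribute the others as evenly as possible over the $e$ constant tuples. Let $\mu_{i,v}$ be the product of all $y\in Y$ with $\sigma(y)_i=v$. Its degree is at most $\lceil\delta/e\rceil\le d$. Put $f_i=\mu_{i,1}+\dots+\mu_{i,e}$.

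Consider a product of $e$ of the monomials $\mu_{i,v}$. Suppose that there is no $i$ for which the factors are exactly $\mu_{i,1},\dots,\mu_{i,e}$. Then for every $i$ some $\mu_{i,v_i}$ is not a factor, and a variable with image $(v_1,\dots,v_M)$ does not occur in the product. So the product has degree less than $\delta$ as a function, and $\ell$ vanishes on it. The identity therefore holds with $\gamma_i=e!\,\ell(\mu)$, which is non-zero because $e<p$.

\medskip\noindent
{\bf Case 2:} $\delta\le D$. We identify a subcube of $\{0,1\}^n$ with its indicator function. A subcube $g$ of codimension less than $M$ is \emph{alive} if $\ell(gh)\neq0$ for some $h\in\cP_D$. The whole cube is alive.

We claim that if $g$ is alive and has codimension at most $M-2$, then $gy$ and $g(1-y)$ are both alive for some variable $y$. Otherwise, for each $y$ there is $a_y\in\{0,1\}$ with $\ell(g(y-a_y)h)=0$ for all $h\in\cP_D$. Induction on the degree of a monomial then gives $\ell(gh)=h(a)\ell(g)$ for all $h\in\cP_D$. As $g$ is alive, $\ell(g)\neq0$. For the indicator $q$ of any clause we have $q\in\cP_D$, and so $0=\ell(gq)=q(a)\ell(g)$. Thus $a$ satisfies $\phi$, a contradiction.

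Splitting $M-1$ times, we obtain pairwise disjoint alive subcubes $g_1,\dots,g_M$. Choose monomials $h_i\in\cP_D$ with $\ell(g_ih_i)\neq0$, and put $f_i=g_ih_i\in\cP_d$. These functions take the values $0$ and $1$ and have disjoint supports. Hence the identity holds with $\gamma_i=\ell(f_i)$.
\end{proof}

We also use the standard lower bound on the strength of a diagonal form.

\begin{lemma}\label{lem:strength}
Let $2\le e<p$, and let $\gamma_1,\dots,\gamma_M\in\F_p$ be non-zero. If $\sum_i\gamma_i\lambda_i^e$ is a sum of $r$ products of two forms of positive degree, then $2r\ge M$.
\end{lemma}
\begin{proof}
If $2r<M$, then the $2r$ factors have a common non-trivial zero over the algebraic closure of $\F_p$. All partial derivatives $e\gamma_i\lambda_i^{e-1}$ vanish at this point, which is impossible.
\end{proof}

\subsection{The reduction}
From now on we assume that $\cQ$ is not closed under quotients. Then some finite algebra in $\cV$ is not in $\cQ$. Presenting it on a minimal generating set, we can write it as $F(X)/R$ with $R\subseteq F(X)_{\ge2}$.

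Let $j$ be maximal such that $F(X)/R\notin\cQ$ for some $X$ and some ideal $R\subseteq F(X)_{\ge j}$. Free algebras are in $\cQ$, so $2\le j\le c$. By the choice of $j$,
\begin{equation}\label{eq:deep}
F(X')/I\in\cQ\qquad\text{for every finite $X'$ and every ideal }I\subseteq F(X')_{\ge j+1}.
\end{equation}

\begin{lemma}\label{lem:pattern}
There are a finite set $X$, an ideal $R\subseteq F(X)_{\ge j}$ and $w\in\cl(R)\setminus R$ such that $[w,y]\in F(X\cup\{y\})_{\ge j+1}$ for a new generator $y$.
\end{lemma}
\begin{proof}
Start with any $X$ and $R$ that witness the value of $j$, and with any $w\in\cl(R)\setminus R$. Suppose that the last condition fails. Let $F'=F(X\cup\{y\})$, and let $R'$ be the ideal of $F'$ generated by $R$. Then $R'\subseteq R+F'_{\ge j+1}\subseteq F'_{\ge j}$, and $[w,y]\in\cl(R')$ by \eqref{eq:functor}.

If $[w,y]=r+f$ with $r\in R$ and $f\in F'_{\ge j+1}$, then substituting $y=0$ shows that $r\in F'_{\ge j+1}$, contrary to our assumption. So $[w,y]\notin R'$, and we may replace $(X,R,w)$ by $(X\cup\{y\},R',[w,y])$. Each replacement raises the least degree occurring in $w$, so the process stops.
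\end{proof}

Fix such $X$, $R$ and $w$, and put $F^0=F(X)$. We use the notation of the previous subsection with
\[
M=2kc\dim F^0+1.
\]
All of this depends only on $\cQ$.

Given $\phi$, let $F$ be the free algebra of $\cV$ on generators $x_\mu$, where $x\in X$ and $\mu$ is a multilinear monomial of degree at most $d$, the monomial $1$ included. For $a\in\{0,1\}^n$ define homomorphisms $h_a\colon F^0\to F$ and $\pi\colon F\to F^0$ by
\[
h_a(x)=\sum_\mu\mu(a)\,x_\mu,\qquad \pi(x_1)=x,\qquad \pi(x_\mu)=0\ \text{ for }\mu\neq1 .
\]
Then $\pi h_a$ is the identity.

For $u\in F^0$, the coordinates of the map $a\mapsto h_a(u)$ lie in $\cP_{cd}$. Applying $\ell\in L$ to each coordinate gives an element $\ell\langle u\rangle\in F$, which can be computed in polynomial time. The operation $u\mapsto\ell\langle u\rangle$ is linear and preserves degrees. Evaluations span the dual of $\cP_{cd}$, so $\ell\langle u\rangle$ is a linear combination of the $h_a(u)$ whose coefficients sum to $\ell(1)$. In particular,
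\begin{equation}\label{eq:pi}
\pi(\ell\langle u\rangle)=\ell(1)\,u .
\end{equation}

\begin{lemma}\label{lem:long}
Suppose that $\phi$ is unsatisfiable, and let $1\le e\le c$. Let $z$ be a non-zero element of the span of $\{\ell\langle u\rangle:\ell\in L,\ u\in F^0_e\}$. Then $z$ is not the component of degree $e$ of a short element of $F$.
\end{lemma}
\begin{proof}
For $e=1$ this is clear, so let $e\ge2$. Write $z=\sum_t\ell_t\langle u_t\rangle$, where the $u_t$ form a basis of $F^0_e$ and $\ell_t\in L$. Since $z\neq0$, we may assume that $\ell_1$ does not vanish on $\cP_{ed}$. Apply Lemma~\ref{lem:diag} to $\ell_1$, and write
\[
f=\sum_i\lambda_if_i=\sum_\mu f_\mu\,\mu,
\]
where the $f_\mu$ are linear forms in $\lambda_1,\dots,\lambda_M$.

The algebra $F^0\otimes\F_p[\lambda_1,\dots,\lambda_M]$ belongs to $\cV$. So there is a homomorphism $\psi$ from $F$ to this algebra with $\psi(x_\mu)=x\otimes f_\mu$. We have $\psi h_a(x)=x\otimes f(a)$, and hence $\psi h_a(u_t)=u_t\otimes f(a)^e$. It follows that
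\[
\psi(z)=\sum_t u_t\otimes\ell_t(f^e).
\]
The coefficient of $u_1$ is the diagonal form of Lemma~\ref{lem:diag}.

Suppose that $z$ is the component of degree $e$ of a short element. Then $z$ is a sum of at most $kc$ brackets $[b,b']$ of homogeneous elements. The coordinates of $\psi(b)$ and $\psi(b')$ with respect to a homogeneous basis of $F^0$ are forms of positive degree. Collecting terms according to the coordinates of $\psi(b)$, we see that the coefficient of $u_1$ in $\psi([b,b'])$ is a sum of at most $\dim F^0$ products of two such forms. The diagonal form is therefore a sum of at most $kc\dim F^0<M/2$ products. This contradicts Lemma~\ref{lem:strength}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
By Lemma~\ref{lem:upper}, it remains to reduce unsatisfiability of 3-CNF formulas to $\Csp(\cQ)$ when $\cQ$ is not closed under quotients. Given $\phi$, compute $L$. If $\ell(1)=0$ for all $\ell\in L$, then $\phi$ is unsatisfiable, and we output a fixed satisfiable instance.

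Otherwise choose $\ell_0\in L$ with $\ell_0(1)=1$, and define
\begin{align*}
I&=F_{\ge j+1}\cap\pi^{-1}(R),\\
Z&=\operatorname{span}\{\ell\langle r\rangle:\ell\in L,\ r\in R\}+\{\ell\langle w\rangle:\ell\in L,\ \ell(1)=0\},\\
N&=I+Z,\qquad\qquad v=\ell_0\langle w\rangle .
\end{align*}
The set $I$ is an ideal, and $\pi(Z)\subseteq R$ by \eqref{eq:pi}. Moreover $[Z,F]\subseteq F_{\ge j+1}$. For the elements $\ell\langle r\rangle$ this holds since $R\subseteq F^0_{\ge j}$. For the elements $\ell\langle w\rangle$ it follows from Lemma~\ref{lem:pattern}, as they are linear combinations of the $h_a(w)$. Hence $[Z,F]\subseteq I$. So $N$ is an ideal, and $N/I$ is central in $F/I$. Finally $v\notin N$, since $\pi(N)\subseteq R$ while $\pi(v)=w\notin R$.

Our instance has the variables $x_\mu$, an equation $b=0$ for each element $b$ of a basis of $N$, and the disequality $v\neq0$. It can be computed in polynomial time, and it is satisfiable if and only if $v\notin\cl(N)$.

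Suppose that $a$ satisfies $\phi$, and let $\ell_a\in L$ be evaluation at $a$. Then $h_a(r)=\ell_a\langle r\rangle\in N$ for all $r\in R$. By \eqref{eq:functor} we get $h_a(w)\in\cl(N)$. Also $v-h_a(w)=(\ell_0-\ell_a)\langle w\rangle\in N$. So $v\in\cl(N)$, and the instance is unsatisfiable.

Now suppose that $\phi$ is unsatisfiable. By \eqref{eq:deep} we have $F/I\in\cQ$. Let $z\in Z\setminus I$. Since $\pi(z)\in R$, we have $z\notin F_{\ge j+1}$. So $z$ has a non-zero component $z_e$ of some degree $e\le j$, and $z_e$ lies in the span considered in Lemma~\ref{lem:long}. If $z+I$ were short in $F/I$, then $z_e$ would be the component of degree $e$ of a short element of $F$, because $I\subseteq F_{\ge j+1}$. That lemma excludes this. By Lemma~\ref{lem:lift} we conclude that $F/N\in\cQ$. Thus $v\notin N=\cl(N)$, and the instance is satisfiable.
\end{proof}

\subsection{The classification}
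\begin{proof}[Proof of Theorem~\ref{thm:C}]
In cases (1) and (2), Theorem~\ref{thm:quasi} applies to $\cQ=\Age(G)$. In case~(3), $G^*\times G^*$ does not embed into $G^*$. As $G^*$ has no involutions, Theorem~\ref{thm:bqg}(1) shows that $(G^*,\neq)$ has no pseudo-Siggers polymorphism. Hence $\Csp(G,\neq)$ is NP-hard by Theorem~\ref{thm:ua}.
\end{proof}

\section{Varieties of Groups}\label{sect:var}
For an odd prime $p$, let $\cN_p$ be the variety of groups of exponent dividing $p$ and class at most two. Let $\cN_2$ be the variety of groups of exponent dividing four in which all squares are central.

\begin{proposition}\label{prop:examples}
For every prime $p$ there is a finitely bounded $\omega$-categorical group $G\in\cN_p$ such that $\Csp(G,\neq)$ is coNP-complete.
\end{proposition}

\subsection{Odd primes}
We again work with Lie algebras, now of class at most two. Fix a non-degenerate alternating form $\omega$ on $\F_p^4$. A \emph{pattern} in an algebra $K$ is a linear map $\iota\colon\F_p^4\to K$ such that, for some $z\neq0$,
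\[
[\iota(u),\iota(u')]=\omega(u,u')\,z\qquad\text{for all }u,u'.
\]
In the group, this corresponds to an extraspecial subgroup of order $p^5$.

Let $T$ be the universal theory of the algebras without a pattern. Its models are closed under direct products, and being a model is a property of the $4$-generated subalgebras. Free algebras of class two are models, since they are subdirect products of algebras of dimension at most three. So the finite models are not closed under quotients. By Theorem~\ref{thm:quasi}, it suffices to find an $\omega$-categorical model whose age consists of all finite models. As in~\cite{CSS}, we do so by counting existential types.

Let $\bar a$ be a tuple in a model $K$, generating the subalgebra $A$. The \emph{profile} of $\bar a$ consists of
\begin{itemize}
\item the isomorphism type of $(A,\bar a)$;
\item the subspace $A\cap[K,K]$;
\item all maps $U\to A$ of the form $x\mapsto[g,x]$, where $U$ is a subspace of $A$ and $g\in K$.
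\end{itemize}
For tuples of a given length there are only finitely many profiles.

\begin{lemma}\label{lem:amalgam}
If tuples in two models $K_1,K_2$ of $T$ have the same profile, then $K_1$ and $K_2$ embed into a model of $T$ in which these tuples are identified.
\end{lemma}
\begin{proof}
Identify the two generated subalgebras with $A$. Put $W_i=[K_i,K_i]$ and $W_0=A\cap W_1=A\cap W_2$. Choose subspaces with $A=C_0\oplus W_0$ and $K_i=C_0\oplus C_i\oplus W_i$. Let
\[
K=C_0\oplus C_1\oplus C_2\oplus(W_1\oplus_{W_0}W_2)\oplus(C_1\otimes C_2).
\]
We make the last two summands central, keep the brackets of $K_1$ and $K_2$, and set $[c_1,c_2]=c_1\otimes c_2$ for $c_i\in C_i$. Then $K$ has class at most two, and $K_1\cap K_2=A$.

Suppose that $\iota$ is a pattern in $K$. Discarding central components, we may write $\iota=\iota_0+\iota_1+\iota_2$, where $\iota_i$ maps into $C_i$. Neither $\iota_1$ nor $\iota_2$ is zero, since $K_1$ and $K_2$ have no pattern. For linear functionals $\alpha$ on $C_1$ and $\beta$ on $C_2$, the $C_1\otimes C_2$-component of the defining equation shows that $(\alpha\iota_1)\wedge(\beta\iota_2)$ is a multiple of $\omega$. This form has rank at most two, so it is zero. Hence all non-zero functionals $\alpha\iota_1$ and $\beta\iota_2$ are proportional. It follows that $\iota_1$ and $\iota_2$ have the same kernel $U$, of dimension three.

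The form $\omega$ is non-zero on $U$, so $z\in A$. Choose $u_*\notin U$. For $u\in U$ we have $\iota(u)\in A$ and
\[
[\iota_2(u_*),\iota(u)]=\omega(u_*,u)\,z-[\iota_0(u_*)+\iota_1(u_*),\iota(u)]\in K_1\cap K_2=A .
\]
Since the profiles agree, some $g\in K_1$ induces the same map on $\iota(U)$ as $\iota_2(u_*)$. Keep $\iota$ on $U$, and send $u_*$ to $\iota_0(u_*)+\iota_1(u_*)+g$. This is a pattern in $K_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples} for odd $p$]
Let $G$ be a countable existentially closed model of $T$. Every finite model $K$ embeds into $G$, since $G\times K$ is a model extending $G$.

By Lemma~\ref{lem:amalgam} and existential closure, two tuples of $G$ with the same profile satisfy the same existential formulas. So for each $n$, only finitely many existential types of $n$-tuples are realised in $G$. In an existentially closed model these types are maximal~\cite[Section~8.2]{Hodges}. Hence each of them contains an existential formula that belongs to none of the others. A back-and-forth argument now shows that tuples of the same existential type lie in the same orbit of the automorphism group. Thus $G$ is $\omega$-categorical.
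\end{proof}

\subsection{The prime two}
Here we use the groups studied by Saracino and Wood~\cite{SW} and by Cherlin, Saracino and Wood~\cite{CSW}. Let $\cQ$ be the class of finite groups of exponent dividing four in which all involutions are central. It is contained in $\cN_2$, it is closed under products, and membership depends only on the $2$-generated subgroups.

Recall that every quadratic map $q\colon V\to W$ between finite $\F_2$-spaces is the squaring map of a central extension $K(q)$ of $V$ by $W$. This extension is presented by prescribing the squares and commutators of lifts of a basis of $V$. If $q$ has no non-trivial zero, then $K(q)\in\cQ$. Conversely, every $K\in\cQ$ arises in this way with $W=\{x\in K:x^2=1\}$.

\begin{proof}[Proof of Proposition~\ref{prop:examples} for $p=2$]
The class $\cQ$ has the amalgamation property; we recall the free amalgam of~\cite{CSW}. Let $A$ be a common subgroup of $K_1,K_2\in\cQ$. Write the corresponding spaces as $(C_0,W_0)$ for $A$ and as $(C_0\oplus C_i,W_i)$ for $K_i$. Lift bases of $C_0,C_1,C_2$ to $A,K_1,K_2$, respectively. Form the central extension of $C_0\oplus C_1\oplus C_2$ by $(W_1\oplus_{W_0}W_2)\oplus(C_1\otimes C_2)$ that keeps the old squares and commutators and has $[c_1,c_2]=c_1\otimes c_2$. The square of $c_0+c_1+c_2$ has the tensor component $c_1\otimes c_2$. So it can vanish only if $c_1=0$ or $c_2=0$, and then only if $c_0+c_1+c_2=0$. The Fra\"iss\'e limit $G$ of $\cQ$ is uniformly locally finite, and therefore $\omega$-categorical.

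Membership in coNP is shown as in Lemma~\ref{lem:upper}. We work in the free group of $\cN_2$ on the variables. It has order $2^{O(n^2)}$, and its normal subgroups can be handled in polynomial time by linear algebra. Starting from the normal closure of the equations, we repeatedly guess $x$ and $y$ such that $x^2$ lies in the current normal subgroup, and we add $[x,y]$ to it.

For hardness, take a system of quadratic equations over $\F_2$ in $a_1,\dots,a_n$; solvability of such systems is NP-complete. Homogenise it with a variable $a_0$, and add the forms $a_i(a_i+a_0)$. This gives a quadratic map $q$ which has a non-trivial zero if and only if the system is solvable, and every such zero has $a_0=1$. Put
\[
q'(a,b)=(q(a),\,a_0b,\,b^2).
\]
Our instance consists of the defining relations of $K(q')$ and the disequality $z\neq1$, where $z$ is the central element $(0,1,0)$.

If $q$ has no non-trivial zero, then neither has $q'$. In this case $K(q')\in\cQ$, and the instance is satisfiable. Otherwise let $a$ be a non-trivial zero, and let $x$ and $y$ be lifts of $(a,0)$ and $(0,1)$. Then $x^2=1$ and $[x,y]=z$. So every homomorphism to a member of $\cQ$ kills $z$, and the instance is unsatisfiable.
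\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose that (2) holds, and let $G\in\cV$ be $\omega$-categorical. If $G$ is locally nilpotent, then it is abelian, and Theorem~\ref{thm:bqg}(2) applies. Otherwise Theorem~\ref{thm:A} applies.

Suppose that (2) fails. Then the groups of class at most two in $\cV$ form a non-abelian variety. In class two, every word can be collected into powers of the variables and of their commutators. Substituting $1$ for variables shows that this variety is defined, within class two, by laws $x^m=1$ and $[x,y]^n=1$. We take $m,n\ge0$ to generate the ideals of all exponents for which these laws hold. Then $n\neq1$. The identities $[x^m,y]=[x,y]^m$ and $(xy)^m=x^my^m[y,x]^{\binom m2}$ show that $n$ divides both $m$ and $\binom m2$.

Let $p$ be a prime dividing $n$. Then $p$ divides $m$, and $4$ divides $m$ if $p=2$. Hence $\cN_p\subseteq\cV$. By Proposition~\ref{prop:examples}, $\cV$ contains an $\omega$-categorical group whose problem is coNP-complete. Since NP${}\neq{}$coNP, this problem is neither in P nor NP-hard.
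\end{proof}

\section{Conclusion and Future Work}\label{sect:future}
For tame groups, the algebraic criterion of~\cite{BQG} describes the border of tractability. For general nilpotent groups there is a second source of hardness. An instance with $n$ variables can generate a group of exponential size, and it is hard to find a forbidden subgroup in it. Theorem~\ref{thm:quasi} shows that, for prime exponent and small class, every finite axiomatisation by quasi-identities causes this hardness unless it is equivalent to one by identities. The following questions remain open.
\begin{itemize}
\item Is $\Csp(G,\neq)$ in P, NP-hard or coNP-hard for every finitely bounded $\omega$-categorical nilpotent group? The criterion of Theorem~\ref{thm:C} will have to be modified. For example, in groups of class two and odd exponent the premise $x^p=1$ defines a subgroup, which can be computed in polynomial time.
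\item Can finite boundedness be dropped from Theorem~\ref{thm:C} in the sense that every problem is still in P or NP-hard under Turing reductions?
\item Can ``locally nilpotent'' be replaced by ``nilpotent'' in Theorem~\ref{thm:A} without proving Wilson's conjecture?
\item Under the hypothesis of Theorem~\ref{thm:A}, does $\Pol(G,\neq)$ always have a uniformly continuous minor-preserving map to the projections? Our reduction imposes commutation on all pairs of literals, and so does not directly provide one.
\end{itemize}

\end{document}
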